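\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\ee{\mathrm{e}}
\def\vphi{\varphi}
\def\pa{\partial}
\def\na{\nabla}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A direct approach to a Hele-Shaw problem]{A direct approach to the Hele-Shaw problem for tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mellet, Perthame and Quir\'os on the structure of solutions to a Hele-Shaw model for tumor growth. The proof works directly with the weak formulation. An integration by parts involving the backward time integral of the pressure shows that a point which has carried pressure remains saturated. No porous medium approximation, Aronson-B\'enilan estimate or comparison principle for the evolution problem is needed.

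We then deduce the Stefan condition, without assuming that the pressure is continuous, and the local regularity of the free boundary, without restriction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let the cell density $n$ and the pressure $p$ of a growing tumor satisfy
\begin{equation}\label{eq:main}
\pa_t n=\Delta p+nG(p)\quad\text{in }\mathcal D'(\RR^N\times\RR_+),\qquad n(\cdot,0)=n^0,
\end{equation}
together with the constraints
\begin{equation}\label{eq:graph}
0\le n\le 1,\qquad p\ge0,\qquad (1-n)p=0.
\end{equation}
The growth rate $G\in C^1([0,\infty))$ has $G'<0$ and vanishes at some $p_M>0$. For $n^0\in BV(\RR^N)$ with $0\le n^0\le1$, Perthame, Quir\'os and V\'azquez~\cite{PQV} constructed solutions by letting $\gamma\to\infty$ in the equation
$$
\pa_t n_\gamma-\mathrm{div}(n_\gamma\na p_\gamma)=n_\gamma G(p_\gamma),\qquad p_\gamma=n_\gamma^\gamma.
$$
These are the \emph{stiff limit solutions} studied by Mellet, Perthame and Quir\'os in~\cite{MPQ}.

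\medskip

\noindent\textit{Notation. } We set $Q=\RR^N\times\RR_+$, $Q_T=\RR^N\times(0,T)$ and $g=G(0)>0$, and we write $u(t)$ for $u(\cdot,t)$. Integrals with neither a domain nor a differential are over $\RR^N$. Results of~\cite{MPQ} are numbered as in its arXiv version of December 2015.

\medskip

By a \emph{weak solution} we mean a pair $(n,p)$ which satisfies \eqref{eq:main}--\eqref{eq:graph} and
\begin{equation}\label{eq:class}
n\in C\big([0,\infty);L^1(\RR^N)\big),\qquad p\le p_M,\qquad \na p\in L^2(Q_T)\quad\text{for all }T>0.
\end{equation}
Stiff limit solutions are weak solutions: the properties~\eqref{eq:class} come with their construction, and are listed in~\cite[Section~1]{MPQ} where these solutions are defined. This is all that we use about them.

Our aim is to give a simple proof of the following result. For stiff limit solutions, \eqref{eq:structure} is the main theorem of~\cite{MPQ}, Theorem~1.1 there.

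\begin{theorem}[Structure of the solution]\label{thm:structure}
Let $(n,p)$ be a weak solution. After modification for a null set of times, $t\mapsto p(t)\in L^1(\RR^N)$ is non-decreasing and right-continuous. For all $t>0$, the set $\Omega(t)=\{p(t)>0\}$ then satisfies
\begin{equation}\label{eq:structure}
\begin{array}{ll}
p(t)>0,\quad n(t)=1 &\text{a.e.~in }\Omega(t),\\[6pt]
\Delta p(t)+G(p(t))=0 &\text{in }\mathcal D'(\mathrm{Int}(\Omega(t))),\\[6pt]
p(t)=0,\quad n(t)=\ee^{G(0)t}n^0\quad &\text{a.e.~in }\RR^N\setminus\Omega(t).
\end{array}
\end{equation}
More precisely, let $V(t)=\{\vphi\in H^1(\RR^N):\vphi=0\text{ a.e.~in }\{n(t)<1\}\}$. Then $p(t)\in V(t)$, and
\begin{equation}\label{eq:var}
\int\na p(t)\cdot\na\vphi=\int G(p(t))\,\vphi\quad\text{for all }\vphi\in V(t).
\end{equation}
\end{theorem}

\noindent\emph{Remarks. } (a) Any representative of $p(t)$ may be used to define $\Omega(t)$. In particular, the theorem applies to the pointwise pressure of~\cite[Lemma~2.2]{MPQ}, which is right-continuous in time.

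\noindent (b) The initial datum need not have bounded variation or compact support.

\medskip

The difficulty in Theorem~\ref{thm:structure} is to show that the tumor never recedes. In~\cite{MPQ} this comes from the inequality $\pa_tp\ge0$, which is obtained in~\cite{PQV} from an estimate of Aronson-B\'enilan type~\cite{AB} for $p_\gamma$. The proof in~\cite{MPQ} goes on with a mean value construction of a pointwise pressure, and with Calder\'on-Zygmund estimates for its time integral. Kim and Po\v z\'ar~\cite{KP} reach a similar description, for a more regular class of data, through viscosity solutions. For related models, the monotonicity of $n$ has been deduced from a comparison principle for the limit problem; see~\cite[Section~2]{CJK}. Such principles need a proof of their own, which has been given by time discretization~\cite{JKT} or by doubling of variables~\cite{I}; see also~\cite{GKM,CKM}.

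We replace these tools with one computation, Lemma~\ref{lem:saturation}, which to our knowledge is new. The motivation is the following. Fix $T>0$ and let $v(t)=\int_t^Tp(s)\,ds$. Since $nG(p)\ge0$, the equation gives $n(T)\ge n(t)+\Delta v(t)$. Let $t$ be the last time before $T$ at which a point $x$ carries pressure. Then $n(x,t)=1$, and $v(t)$ attains its minimum value $0$ at $x$, so formally $n(x,T)\ge1$. As $k\to\infty$, the weight $k\ee^{-kv}p\,dt$ concentrates at this last time. Using it as a test function turns the formal argument into an integration by parts.

The other ingredients of the proof are known. The time integral of the pressure is the Baiocchi variable, used for Hele-Shaw flows since~\cite{EJ}. The way in which it determines the density outside the tumor, Lemma~\ref{lem:outside}, is taken from~\cite[Proposition~2.8]{MPQ}. Test functions that vanish outside the saturated set go back to Maury, Roudneff-Chupin and Santambrogio~\cite{MRS}, and a variational characterization of the pressure at every time was obtained by Guillen, Kim and Mellet~\cite{GKM} from the porous medium approximation. Collins, Kim and Munoz~\cite{CKM} bound $\pa_tp$ from below without that approximation, for patch solutions with a prescribed source.

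\medskip

The law of motion of $\pa\Omega(t)$ follows in a few lines; see Section~\ref{sect:stefan}. For a bounded function $u$, we denote by $(1-\ee^{gt}n^0)\pa_tu$ the distribution $\vphi\mapsto-\iint_Q u\,\pa_t\big((1-\ee^{gt}n^0)\vphi\big)$.

\begin{theorem}[The Stefan condition]\label{thm:stefan}
Every weak solution satisfies
\begin{equation}\label{eq:stefan}
(1-\ee^{gt}n^0)\,\pa_t\chi_{\Omega(t)}=\Delta p+G(p)\chi_{\Omega(t)}\quad\text{in }\mathcal D'(Q).
\end{equation}
For all $t>0$, $\mu_t=\Delta p(t)+G(p(t))\chi_{\Omega(t)}$ is a non-negative Radon measure supported on $\pa\Omega(t)$. Moreover, with $b_{\epsilon,\delta}(s)=\min\{1,(s-\delta)_+/\epsilon\}$,
\begin{equation}\label{eq:velocity}
(1-\ee^{gt}n^0)\,\pa_tb_{\epsilon,\delta}(p)-b_{\epsilon,\delta}'(p)|\na p|^2\to0\quad\text{in }\mathcal D'(Q)\quad\text{as }\epsilon,\delta\to0^+.
\end{equation}
\end{theorem}

This is~\cite[Theorem~1.3]{MPQ}. The last two assertions are the two meanings given there to the formula $|\na p|/(1-\ee^{gt}n^0)$ for the normal velocity. They are proved in~\cite[Section~5]{MPQ} under additional assumptions ($N\le3$ and non-degeneracy for the first, continuity of $p$ for the second), which we do not need.

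\medskip

Finally, we turn to the regularity of the free boundary, for which the representative of $p(t)$ matters. We take the limit of its means over small balls, which is the choice made in~\cite{MPQ}. We write $\mathop{\rm MD}(S)$ for the infimum of the widths of the slabs containing a set $S$.

\begin{theorem}[Local regularity of the free boundary]\label{thm:regularity}
Let $(n,p)$ be a weak solution, in any dimension $N$. Let $t>0$ and $x_0\in\pa\Omega(t)$, and assume that
\begin{equation}\label{eq:ndg}
\ee^{gt}n^0\le\theta<1\quad\text{a.e.~in }B=B_\delta(x_0)
\end{equation}
for some constants $\theta$ and $\delta>0$.

\noindent{\rm(i)} If $n^0\in BV(B)$, then $\mathcal H^{N-1}(\pa\Omega(t)\cap K)<\infty$ for every compact set $K\subset B$.

\noindent{\rm(ii)} If $n^0$ is H\"older continuous in $B$, there are a modulus of continuity $\sigma$ and $r_0\in(0,\delta)$ with the following property: if $\mathop{\rm MD}(\{p(t)=0\}\cap B_r(x_0))>r\sigma(r)$ for some $r<r_0$, then $\pa\Omega(t)$ is a $C^1$ graph near $x_0$.
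\end{theorem}

The corresponding result in~\cite{MPQ}, Theorem~1.2, rests on an $L^4$ bound for $\na p$ and requires $N\le3$; the case $N>3$ is left open there. In Section~\ref{sect:regularity} we use the monotonicity of $p$ in time instead of this bound. For other results in arbitrary dimension, under different hypotheses, see~\cite{CJK,TZ}.

\medskip

\noindent\emph{Remark. } The statement of~\cite[Theorem~1.2]{MPQ} asks only for $\ee^{gt}n^0<1$ in $B$. Its proof, however, is carried out away from the support of $n^0$, or for smoother data; see~\cite[Lemma~4.3]{MPQ}. We have made the hypotheses on $n^0$ explicit, and we do not claim~(ii) when $n^0$ is merely $BV$. We do not revisit the results of~\cite{MPQ} on large times and on the convergence of supports.

\section{The saturated set and the structure of the solution}
\label{sect:structure}

In this section we prove Theorem~\ref{thm:structure}. We determine the density first, and then obtain the monotonicity of the pressure from that of the density.

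\subsection{Time integrals of the pressure}

Let $f=nG(p)$. By~\eqref{eq:graph} and~\eqref{eq:class}, we have $0\le f\le gn$ and $0\le p\le p_Mn$. Hence $n$, $p$ and $f$ are bounded in $L^1\cap L^\infty(\RR^N)$ on bounded time intervals, and $p\in L^2((0,T);H^1(\RR^N))$ for all $T>0$. Integration of~\eqref{eq:main} in time gives
\begin{equation}\label{eq:integrated}
\Delta\int_a^bp(s)\,ds=n(b)-n(a)-\int_a^bf(s)\,ds\quad\text{for all }0\le a<b.
\end{equation}
Thus $u=\int_a^bp(s)\,ds$ and $\Delta u$ belong to $L^1\cap L^2(\RR^N)$. By Plancherel's theorem $u\in H^2(\RR^N)$, and
\begin{equation}\label{eq:facts}
\Delta u=0\quad\text{a.e.~in }\{u=0\},\qquad\qquad\int\Delta u=0.
\end{equation}
Indeed, the gradient of a Sobolev function vanishes a.e.~on its zero set~\cite[Lemma~7.7]{GT}, and we apply this to $u$ and then to each $\pa_iu$. For the second identity, test $\Delta u$ against a cut-off $\zeta(x/R)$ and let $R\to\infty$.

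\subsection{The density}

Let $w(t)=\int_0^tp(s)\,ds$.

\begin{lemma}\label{lem:outside}
For all $T>0$, $n(T)=\ee^{gT}n^0$ a.e.~in $\{w(T)=0\}$.
\end{lemma}

\begin{proof}
Let $Z=\{w(T)=0\}$. Then $p=0$ and $f=gn$ a.e.~in $Z\times(0,T)$. For $t\le T$ we have $w(t)=0$, and therefore $\Delta w(t)=0$, a.e.~in $Z$. So~\eqref{eq:integrated} becomes
$$
n(t)=n^0+g\int_0^tn(s)\,ds\quad\text{in }L^1(Z),\qquad 0\le t\le T,
$$
whose only continuous solution is $\ee^{gt}n^0$.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}[Saturation persists]\label{lem:saturation}
For all $T>0$, $n(T)=1$ a.e.~in $\{w(T)>0\}$.
\end{lemma}

\begin{proof}
Let $v(t)=\int_t^Tp(s)\,ds$, and write $w$ for $w(T)$. Then $v\in H^1((0,T);H^1(\RR^N))$, with $\pa_tv=-p$, $v(0)=w$ and $v(T)=0$. Since $f\ge0$, \eqref{eq:integrated} gives $n(t)-n(T)\le-\Delta v(t)$. We multiply by $p$ and use $np=p$ to get
$$
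(1-n(T))\,p\le-p\,\Delta v\quad\text{a.e.~in }Q_T.
$$
Given $k>0$, multiply this by $k\ee^{-kv}$ and integrate over $Q_T$. On the left we use $k\ee^{-kv}p=\pa_t\ee^{-kv}$. On the right we integrate by parts in $x$, which is allowed because $p$ is bounded, so that $\ee^{-kv}p\in L^2((0,T);H^1(\RR^N))$. We obtain
\begin{align*}
\int(1-n(T))(1-\ee^{-kw})
&\le k\iint_{Q_T}\ee^{-kv}\big(\na p\cdot\na v-kp|\na v|^2\big)\\
&\le k\iint_{Q_T}\ee^{-kv}\Big(\na p\cdot\na v-\frac k2p|\na v|^2\Big)\\
&=-\frac k2\iint_{Q_T}\pa_t\big(\ee^{-kv}|\na v|^2\big)\\
&=\frac k2\int\ee^{-kw}|\na w|^2=\frac12\int(\ee^{-kw}-1)\,\Delta w.
\end{align*}
Now let $k\to\infty$. By monotone convergence on the left, dominated convergence on the right, and~\eqref{eq:facts},
$$
\int_{\{w>0\}}(1-n(T))\le-\frac12\int_{\{w>0\}}\Delta w=0.
$$
The result follows, since $n(T)\le1$.
\end{proof}

The two lemmas show that
\begin{equation}\label{eq:nmonotone}
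n(s)\le n(t)\quad\text{a.e.~in }\RR^N,\quad\text{for all }0<s<t.
\end{equation}
Indeed, where $w(t)>0$ we have $n(t)=1$. Where $w(t)=0$, also $w(s)=0$, and so $n(s)=\ee^{gs}n^0\le\ee^{gt}n^0=n(t)$. In particular, $V(s)\subset V(t)$.

\subsection{The pressure}

Let $\mathcal T$ be the set of Lebesgue points of the map $t\mapsto(p(t),f(t))\in H^1(\RR^N)\times L^2(\RR^N)$ at which $p(t)\in V(t)$. Almost every $t>0$ belongs to $\mathcal T$. Note that $V(t)\subset L^1(\RR^N)$, because $\{n(t)=1\}$ has finite measure.

\begin{lemma}\label{lem:pressure}
Identity~\eqref{eq:var} holds for all $t\in\mathcal T$, and $p(s)\le p(t)$ a.e.~for all $s<t$ in $\mathcal T$.
\end{lemma}

\begin{proof}
Let $t\in\mathcal T$, $\vphi\in V(t)$ and $h>0$. By~\eqref{eq:nmonotone}, $n(t+h)=n(t)=1$ a.e.~in $\{\vphi\ne0\}$. Testing~\eqref{eq:integrated} against $\vphi$ thus gives
$$
\frac1h\int_t^{t+h}\!\!\int\big(\na p(s)\cdot\na\vphi-f(s)\vphi\big)\,ds=0.
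$$
As $h\to0$ we obtain~\eqref{eq:var}, since $f(t)\vphi=G(p(t))\vphi$.

If $s<t$ belong to $\mathcal T$, then $\vphi=(p(s)-p(t))_+$ lies in $V(s)\subset V(t)$. We subtract the identities~\eqref{eq:var} at these two times. Since $G$ is decreasing,
$$
\int|\na\vphi|^2=\int\big(G(p(s))-G(p(t))\big)\vphi\le0,
$$
and so $\vphi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

Fix $t>0$. By monotone convergence, $p(s)$ has a limit in $L^1\cap L^2(\RR^N)$ as $s\downarrow t$ in $\mathcal T$. If $t\in\mathcal T$, this limit is $p(t)$, because $t$ is a Lebesgue point. Otherwise we take it as the definition of $p(t)$. This makes $p$ non-decreasing and right-continuous.

For $s\in\mathcal T$, the choice $\vphi=p(s)$ in~\eqref{eq:var} gives $\int|\na p(s)|^2\le g\int p(s)$. Hence $p(s)\rightharpoonup p(t)$ weakly in $H^1(\RR^N)$ as $s\downarrow t$ in $\mathcal T$. We may therefore pass to the limit in $(1-n(s))p(s)=0$, and in~\eqref{eq:var} at time $s$ with a fixed $\vphi\in V(t)\subset V(s)$. We conclude that $p(t)\in V(t)$ and that~\eqref{eq:var} holds at time $t$.

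The first line of~\eqref{eq:structure} follows from $p(t)\in V(t)$. It implies that $\mathcal D(\mathrm{Int}(\Omega(t)))\subset V(t)$, so the second line follows from~\eqref{eq:var}. Finally, $0\le w(t)\le tp(t)$ shows that $w(t)=0$ a.e.~outside $\Omega(t)$, and the third line follows from Lemma~\ref{lem:outside}.
\qed

\section{The free boundary condition}
\label{sect:stefan}

\begin{proof}[Proof of Theorem~\ref{thm:stefan}]
Write $\chi=\chi_{\Omega(t)}$ and $m=\ee^{gt}n^0$. By Theorem~\ref{thm:structure}, $n=m+(1-m)\chi$, and so
$$
\pa_tn=(1-m)\pa_t\chi+gm(1-\chi),\qquad nG(p)=G(p)\chi+gm(1-\chi).
$$
Substitution in~\eqref{eq:main} gives~\eqref{eq:stefan}.

Next, let $b=b_{\epsilon,\delta}$ and $\psi\in\mathcal D(\RR^N)$. For each $t>0$ we may take $\vphi=\psi\,b(p(t))$ in~\eqref{eq:var}. As $\epsilon,\delta\to0^+$, $b(p)\to\chi$ pointwise and boundedly. Since $\na p(t)=0$ a.e.~outside $\Omega(t)$, we get at time $t$
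\begin{equation}\label{eq:flux}
\int b'(p)|\na p|^2\psi=\int b(p)\big(G(p)\psi-\na p\cdot\na\psi\big)\longrightarrow\langle\mu_t,\psi\rangle.
\end{equation}
Thus $\mu_t$ is a non-negative distribution, hence a Radon measure. It vanishes in $\mathrm{Int}(\Omega(t))$ by~\eqref{eq:structure}, and outside $\overline{\Omega(t)}$ because $p(t)=\chi=0$ there.

Now take $\psi\in\mathcal D(Q)$ and integrate~\eqref{eq:flux} in time. By dominated convergence, $b'(p)|\na p|^2$ tends to the right hand side of~\eqref{eq:stefan} in $\mathcal D'(Q)$. Since $(1-m)\pa_tb(p)$ tends to its left hand side, \eqref{eq:velocity} follows.
\end{proof}

\section{Regularity of the free boundary in all dimensions}
\label{sect:regularity}

Throughout this section $t>0$ is fixed, and constants may depend on it. We use the standard fact that a bounded function $u$ with bounded Laplacian is $C^1$ and satisfies
\begin{equation}\label{eq:gradient}
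|\na u(x)|\le C\Big(r^{-1}\|u\|_{L^\infty(B_r(x))}+r\|\Delta u\|_{L^\infty(B_r(x))}\Big);
\end{equation}
see~\cite[Theorem~3.9 and Lemma~4.1]{GT}.

\subsection{The obstacle problem}

Following~\cite{MPQ}, we set $\beta=g-G$ and
$$
W=\int_0^t\ee^{-gs}p(s)\,ds,\qquad\Phi=\int_0^t\ee^{-gs}\beta(p(s))\,ds,\qquad F=\ee^{-gt}-n^0+\Phi.
$$
The function $\beta$ is non-negative and Lipschitz on $[0,p_M]$, and $\beta(0)=0$. By~\eqref{eq:graph}, $nG(p)=gn-\beta(p)$. We multiply~\eqref{eq:main} by $\ee^{-gs}$ and integrate in time to find $\Delta W=\ee^{-gt}n(t)-n^0+\Phi$. In particular, $W\in H^2\cap C^1(\RR^N)$. Lemmas~\ref{lem:outside} and~\ref{lem:saturation}, together with~\eqref{eq:ndg}, now give
\begin{equation}\label{eq:obstacle}
W\ge0,\qquad\Delta W=F\chi_{\{W>0\}},\qquad 0<c_0\le F\le C\quad\text{in }B.
\end{equation}

Since $\mu_t\ge0$, we have $\Delta p(t)\ge-g$. Hence the means of $p(y,t)+\frac g{2N}|y-x|^2$ over $y\in B_r(x)$ are non-decreasing in $r$, and their limit as $r\to0$ defines $p(x,t)$ for every $x$. (The means over $B_r(x)\times(t,t+s)$ are non-decreasing in both $r$ and $s$, so this is the value assigned in~\cite[Lemma~2.2]{MPQ}.) With this choice,
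\begin{equation}\label{eq:sets}
\{W>0\}\subset\Omega(t),\qquad\Omega(t)\cap B\subset\overline{\{W>0\}}.
\end{equation}
The first inclusion holds because $W\le tp(t)$ a.e.~and $W$ is continuous. For the second one, Lemma~\ref{lem:outside} and~\eqref{eq:ndg} give $n(t)<1$ a.e.~in the open set $B\setminus\overline{\{W>0\}}$. So $p(t)$ vanishes a.e.~in this set, and hence everywhere in it. It follows from~\eqref{eq:sets} that
$$
\pa\Omega(t)\cap B\subset\Gamma:=\pa\{W>0\}\cap B.
$$

\subsection{Regularity of the right hand side}

The next lemma takes the place of the estimates of~\cite[Section~3]{MPQ}.

\begin{lemma}\label{lem:holder}
In every dimension, $\Phi\in H^1(\RR^N)\cap C^{0,2/3}(\RR^N)$.
\end{lemma}

\begin{proof}
That $\Phi\in H^1(\RR^N)$ follows from $p\in L^2((0,t);H^1(\RR^N))$. For $0<h\le1$, let $p_h(s)=\frac1h\int_s^{s+h}p(\tau)\,d\tau$, and let $\Phi_h$ be defined like $\Phi$ with $p_h$ in place of $p$.

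We have $0\le p_h\le p_M$, and~\eqref{eq:integrated} gives $|\Delta p_h|\le(1+g)/h$. By~\eqref{eq:gradient} with $r=h^{1/2}$, $|\na p_h|\le Ch^{-1/2}$. Hence $|\na\Phi_h|\le Ch^{-1/2}$. On the other hand, $p(s)\le p_h(s)\le p(s+h)$ by monotonicity, so that
$$
|\Phi_h-\Phi|\le C\int_0^t\big(p(s+h)-p(s)\big)\,ds\le Cp_Mh\quad\text{a.e.~in }\RR^N.
$$
Thus $\Phi$ has a continuous representative, which satisfies $|\Phi(x)-\Phi(y)|\le C(h+h^{-1/2}|x-y|)$. For $|x-y|\le1$ we choose $h=|x-y|^{2/3}$. Since $\Phi$ is bounded, this completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regularity}}

Both parts now follow from the classical theory of the obstacle problem.

\medskip

\noindent\emph{Part} (i). We follow the argument of Caffarelli~\cite{C81}, and include it to show that $F\in BV(B)$ is enough. This property of $F$ follows from Lemma~\ref{lem:holder}. For $x\in\Gamma\cap K$ and small $r$, \eqref{eq:obstacle} implies
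\begin{equation}\label{eq:growth}
\sup_{B_r(x)}W\ge cr^2,\qquad\sup_{B_{2r}(x)}|\na W|\le Cr.
\end{equation}
For the first bound, apply the maximum principle to $W-\frac{c_0}{2N}|\cdot-y|^2$ in $\{W>0\}\cap B_r(y)$, where $W(y)>0$, and let $y\to x$. For the second, Harnack's inequality and $W(x)=0$ give $W\le Cr^2$ in $B_{3r}(x)$, and we use~\eqref{eq:gradient}. By~\eqref{eq:growth}, $\{W>0\}\cap B_{2r}(x)$ contains a ball of radius $c'r$, with $c'>0$ independent of $x$ and $r$.

Let $0\le\zeta\in\mathcal D(B)$ be equal to $1$ in a neighborhood $U$ of $K$. The function $u=\pa_iW$ is continuous and vanishes on $\{W=0\}$. It solves $\Delta u=\pa_iF$ in $D=\{W>0\}\cap B$, where $\pa_iF$ is a finite measure. For $0<\eta<\epsilon$, the function $\zeta\,\mathrm{sign}(u)(\min\{|u|,\epsilon\}-\eta)_+$ is a continuous $H^1$ function with compact support in $D$. We use it as a test function and let $\eta\to0$, to get
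$$
\int_{\{|u|<\epsilon\}}\zeta|\na u|^2\le\epsilon\int|\na u||\na\zeta|+\epsilon\|\zeta\|_\infty|\pa_iF|(B)\le C\epsilon.
$$
We sum over $i$. Since $c_0^2\le(\Delta W)^2\le N|D^2W|^2$ a.e.~in $D$, this yields
$$
\big|D\cap U\cap\{|\na W|<\epsilon\}\big|\le C\epsilon.
$$
Take for $\epsilon$ a large fixed multiple of $r$. By~\eqref{eq:growth} and its consequence, a disjoint family of balls $B_{2r}(x_j)$ with $x_j\in\Gamma\cap K$ has at most $Cr^{1-N}$ members. If the family is maximal, the balls $B_{4r}(x_j)$ cover $\Gamma\cap K$. Letting $r\to0$, we obtain $\mathcal H^{N-1}(\Gamma\cap K)<\infty$, which proves~(i).

\medskip

\noindent\emph{Part} (ii). As in~\cite{MPQ}, we rely on Caffarelli's regularity theorem~\cite{C77}; see also~\cite{B,ALS}, where $F$ is only Dini continuous.

\begin{proposition}[\cite{C77,B,ALS}]
Let $W$ satisfy~\eqref{eq:obstacle}, with $F$ H\"older continuous in $B=B_\delta(x_0)$, and let $x_0\in\pa\{W>0\}$. There are a modulus of continuity $\sigma$ and $r_0\in(0,\delta)$ such that, if
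$$
\mathop{\rm MD}\big(\{W=0\}\cap B_r(x_0)\big)>r\sigma(r)\quad\text{for some }r<r_0,
$$
then, near $x_0$, the set $\{W>0\}$ is the region on one side of a $C^1$ graph.
\end{proposition}

By Lemma~\ref{lem:holder}, $F$ is H\"older continuous in $B$. By~\eqref{eq:sets}, $x_0\in\Gamma$ and $\{p(t)=0\}\subset\{W=0\}$, so the thickness assumption in~(ii) implies the one in the proposition. Using~\eqref{eq:sets} once more, we see that near $x_0$ the set $\Omega(t)$ lies between one side of a $C^1$ graph and the closure of that side. Hence $\pa\Omega(t)$ coincides with the graph there.
\qed

\end{document}
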